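\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\Gamma}
\newcommand{\clG}{\overline{\Gamma}}
\newcommand{\Ck}{\mathcal C_k}
\newcommand{\clC}{\overline{\mathcal C}_k}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\title{One-Sided Growth Conditions for the Real $k$-Hessian Equation:\\
A Liouville Theorem and Nonnegative Counterexamples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that an entire solution of $\sigma_k(D^2u)=1$ is a quadratic polynomial if $u\ge\frac12x^TAx+|x|^2(\log|x|)^{-\gamma}$ on a sequence of spheres tending to infinity. Here $\gamma=\gamma(n,k)>0$, and $A$ is any symmetric matrix whose restrictions to hyperplanes lie in $\clG_{k-1}$. This class of matrices is optimal for the underlying interior $C^2$ estimate.

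\smallskip A constant lower bound does not suffice. For every $k\ge2$ we construct nonnegative nonpolynomial entire solutions of polynomial growth in high dimensions. When $k\ge7$, they exist for all $n\ge2k-2$ and grow more slowly than $|x|^{2+10/(k-4)}$.
\end{abstract}

\section{Introduction}

This paper concerns the lower bounds that force a solution of
\begin{equation}\label{eq:pde}
\sigma_k(D^2u)=1,\qquad 2\le k\le n,
\end{equation}
on $\R^n$ to be quadratic. For a symmetric matrix $H$, we write $\sigma_j(H)$ for the $j$-th elementary symmetric function of its eigenvalues, and we put
\[
\G_k=\{H:\sigma_1(H)>0,\ldots,\sigma_k(H)>0\}.
\]
A smooth solution is admissible if its Hessian takes values in $\G_k$.

The customary hypothesis is
\begin{equation}\label{eq:lower}
u(x)\ge b|x|^2-B,\qquad b>0.
\end{equation}
It asks for the full quadratic rate in every direction. As noted in \cite{QYZZ}, it is not even satisfied by the admissible quadratic solutions with indefinite Hessian.

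\subsection{Earlier rigidity theorems and examples}

Rigidity under \eqref{eq:lower} is due to Bao, Chen, Guan, and Ji for strictly convex solutions \cite{BCGJ}, and to Li, Ren, and Wang for $(k+1)$-admissible solutions \cite{LRW}. Chu and Dinew needed only a lower bound for $\sigma_{k+1}(D^2u)$ \cite{CD}. Bin Wang treated all admissible solutions when $2k>n$ \cite{BW}.

Hu and Jiao then showed that \eqref{eq:lower} suffices for all $n$ and $k$ \cite[Theorem 1.1]{HJ}. Their paper is our starting point.

Other theorems replace \eqref{eq:lower} by hypotheses of a different kind. Zhou and Zhu proved that convex entire solutions are quadratic \cite{ZZ}. For $k=2$, Shankar and Yuan assumed semiconvexity \cite{SY}, and Li and Wu assumed $|u|\le C(1+|x|^2)$ \cite{LW}.

In the opposite direction, Warren found nonpolynomial admissible entire solutions for $n\ge2k-1$ \cite{Wa}. They grow exponentially and are unbounded below.

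\subsection{The main results}

Our hypothesis involves the open convex cone
\[
\Ck=\{A:\ A|_{e^\perp}\in\G_{k-1}\text{ for every unit vector }e\}.
\]
It is the cone that defines $\mathcal C$-subsolutions in the work of Sz\'ekelyhidi \cite{Sz}, which builds on that of Guan \cite{Gu}. We have $\G_k\subset\Ck\subset\G_{k-1}$. For example, $A\in\mathcal C_2$ means that the $n-1$ smallest eigenvalues of $A$ have positive sum.

We call $w\in C^2(\R^n)$ a \emph{comparison function} if $D^2w$ is bounded and takes values in $\clC$. The basic examples are $w=\frac12x^TAx$ with $A\in\clC$, including $w=0$.

\begin{theorem}[Liouville theorem]\label{thm:main}
Let $2\le k\le n$. There is $\gamma=\gamma(n,k)>0$ for which the following holds. Suppose that $u\in C^\infty(\R^n)$ solves \eqref{eq:pde} and that
\begin{equation}\label{eq:growth}
\limsup_{R\to\infty}\ \frac{(\log R)^\gamma}{R^2}\min_{\partial B_R}(u-w)>0
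\end{equation}
for some comparison function $w$. Then $u$ is an admissible quadratic polynomial.
\end{theorem}

The case $w=0$ contains the theorem of Hu and Jiao and allows subquadratic lower bounds. Another special case is $u\ge b(x_1^2+\cdots+x_k^2)-B$, where growth is required in only $k$ variables. Since $\G_k$ is open, every admissible quadratic solution satisfies \eqref{eq:growth} for some $w$. Thus the hypothesis is also necessary.

The theorem rests on an estimate with polynomial dependence on the growth coefficient.

\begin{theorem}[Interior $C^2$ estimate]\label{thm:interior}
Let $2\le k\le n$ and $0<b\le1$, and let $w$ be a comparison function with $|D^2w|\le K$. Suppose that $u\in C^\infty(B_R)\cap C(\overline{B_R})$ solves \eqref{eq:pde} and that
\begin{equation}\label{eq:gap}
u-w\ge u(0)-w(0)+bR^2\qquad\text{on }\partial B_R.
\end{equation}
Then $u$ is admissible, and
\[
|D^2u|\le Cb^{-p}\qquad\text{in }B_{b^pR/C},
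\]
where $p=p(n,k)$ and $C=C(n,k,K)$.
\end{theorem}

\begin{remark}[The cone is optimal]
Theorem~\ref{thm:interior} fails for $w=\frac12x^TAx$ whenever $A\notin\clC$. Indeed, choose $b>0$ and a unit vector $e$ with $(A+2bI)|_{e^\perp}\notin\G_{k-1}$. For every $T>0$, the matrix $A+2bI+Te\otimes e$ lies outside $\G_k$. Adding a positive multiple of $I$ gives $A_T\in\G_k$ with $\sigma_k(A_T)=1$. The solutions $\frac12x^TA_Tx$ satisfy \eqref{eq:gap}, and $|A_T|\to\infty$.
\end{remark}

\begin{remark}[Weak solutions]
Both theorems extend to continuous viscosity solutions, and hence to Trudinger's admissible weak solutions. On a closed ball, such a solution is a uniform limit of smooth admissible solutions \cite[Section 6.3]{HJ}. These eventually satisfy \eqref{eq:gap} with $b/2$. Theorem~\ref{thm:interior} and Proposition~\ref{prop:third} show that the limit is smooth on the inner ball. Under \eqref{eq:growth}, the inner balls exhaust $\R^n$.
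\end{remark}

The most natural strengthening of Theorem~\ref{thm:main} would assume only that $u$ is bounded below. This is enough for the Poisson equation and for the Monge--Amp\`ere equation. It fails for every $k\ge2$ in high dimensions.

\begin{theorem}[Nonnegative entire solutions]\label{thm:example}
In each of the following cases, \eqref{eq:pde} has an admissible solution $u\in C^\infty(\R^n)$ that is not a polynomial and satisfies
\[
0\le u(x)\le C(1+|x|)^d.
\]
\begin{enumerate}
\item[(i)] $k\ge7$ and $n\ge2k-2$, with some $d<2+\frac{10}{k-4}$.
\item[(ii)] $k\ge2$ and $n$ is sufficiently large in terms of $k$, with some $d<k+3$.
\end{enumerate}
\end{theorem}

The dimension $n=2k-2$ lies outside Warren's range. Part (i) also shows that there is no $\eps>0$ for which $0\le u\le C(1+|x|)^{2+\eps}$ implies rigidity for all $n$ and $k$.

These solutions are bounded on a minimal cone of dimension $n-k+1$. We do not decide the case of lower bounds that tend to infinity more slowly than \eqref{eq:growth} permits. In particular, it remains open whether $u\to+\infty$ implies rigidity. We also make no claim that the dimensions in Theorem~\ref{thm:example} are the smallest possible.

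For Theorem~\ref{thm:interior}, the distance barrier of \cite{HJ} is not available, because the level sets of $u-w$ need not be $(k-1)$-convex. We replace it by a two-point argument in the manner of Ishii and Lions \cite{IL}, keeping the algebraic lemma of \cite{HJ}. We then extend the weighted Hessian estimate of Chou and Wang \cite{CW} to the cone $\Ck$.

The resulting Hessian bound grows like a power of $\log R$, so we need a third derivative estimate with an explicit constant. As in the work of Caffarelli and Yuan \cite{CY}, we look for a scale at which $\Delta u$ is almost maximal. At that scale we apply Savin's theorem \cite{Sa}.

The examples are obtained from homogeneous solutions of $\sigma_k=0$. The use of barriers built on a minimal cone goes back to Bombieri, De Giorgi, and Giusti \cite{BDG}.

\subsection{Organization of the paper}

Section~\ref{sec:twopoint} contains the two-point estimate. Theorems~\ref{thm:interior} and~\ref{thm:main} are proved in Sections~\ref{sec:interior} and~\ref{sec:liouville}. Sections~\ref{sec:entire} and~\ref{sec:cones} prove Theorem~\ref{thm:example}. The algebraic facts are collected in Appendix~\ref{sec:algebra}.

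We write $F(H)=(F^{ij}(H))$ for the derivative of $\sigma_k$ at $H$. We use the interior gradient estimate for admissible solutions of \eqref{eq:pde}, in the form
\begin{equation}\label{eq:gradient}
|Du(x)|\le\frac{C(n,k)}r\sup_{B_r(x)}|u|;
\end{equation}
see \cite{Tr} and \cite[Theorem 3.2]{CW}.

\section{A two-point estimate}\label{sec:twopoint}

Let $\theta\in(0,1)$ be the constant of Lemma~\ref{lem:HJ}, and put $\alpha=(1-\theta)/2$.

\begin{proposition}\label{prop:twopoint}
Let $K\ge1$ and $0<\delta\le1$. Let $u\in C^\infty(B_1)\cap C(\overline{B_1})$ be an admissible solution of \eqref{eq:pde}, and let $w\in C^3(\overline{B_1})$ satisfy
\[
D^2w\in\clC,\qquad|D^2w|\le K,\qquad|D^3w|\le K/\delta.
\]
Suppose that $v=u-w$ is positive on $\partial B_1$ and that $v\ge-K$. Then $\tilde v=\min\{v,0\}$ satisfies
\[
\tilde v(y)-\tilde v(x)\le2\delta+L|x-y|^\alpha\qquad(x,y\in\overline{B_1}),
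\]
where $L=C(n,k,K)\delta^{-k}$.
\end{proposition}

Take $L=6K^2\alpha^{-1}\delta^{-k}$. It suffices to show that
\[
Z(x,y)=\tilde v(y)-\tilde v(x)-L|x-y|^\alpha+2\delta|x|^2
\]
is at most $2\delta$. Suppose that it has a larger maximum, attained at $(x,y)$.

\subsection{Locate the maximum}

Put $r=|x-y|$. Since $\tilde v(y)-\tilde v(x)>Lr^\alpha$, we have $r>0$, and $x$ lies in $\Omega=\{v<0\}\Subset B_1$. Also $r^\alpha\le K/L<1$, so $r\le K/L$ and
\begin{equation}\label{eq:wclose}
|D^2w(x)-D^2w(y)|\le\delta.
\end{equation}
For $y'\in B_r(x)\cap\overline{B_1}$, maximality gives
\begin{equation}\label{eq:ball}
\tilde v(y')\le\tilde v(y)-L(r^\alpha-|x-y'|^\alpha)<0.
\end{equation}
Hence $B_r(x)\subset\Omega$, and $\tilde v=v$ on the closure of this ball.

Set $e=(y-x)/r$ and $\Lambda=\alpha Lr^{\alpha-2}\ge\alpha L$. By \eqref{eq:ball}, $Dv(y)=\tau e$ with $\tau\ge\Lambda r$. In particular, the level set of $v$ through $y$ is smooth near $y$.

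\subsection{Compare the two Hessians}

Let $\xi,\eta\in e^\perp$ and $z=\xi+\zeta e$. Move the first point along $x+tz$, and move the second along a curve
\[
y+t\eta-\frac{t^2}{2\tau}D^2v(y)(\eta,\eta)\,e+o(t^2)
\]
in its level set. The distance between the two points is
\[
r-t\zeta+\frac{t^2}2\Bigl(\frac{|\eta-\xi|^2}r-\frac{D^2v(y)(\eta,\eta)}\tau\Bigr)+o(t^2).
\]
With $s=\Lambda r/\tau\in(0,1]$, the second derivative test for $Z$ reads
\begin{equation}\label{eq:second}
D^2v(x)(z,z)\ge sD^2v(y)(\eta,\eta)-\Lambda|\eta-\xi|^2+(1-\alpha)\Lambda\zeta^2+4\delta|z|^2.
\end{equation}

Put $W=D^2w(y)$. By convexity of the cone,
\[
X=\bigl(sD^2u(y)+(1-s)W\bigr)\big|_{e^\perp}\in\G_{k-1}.
\]
On $e^\perp$ we have $sD^2v(y)=X-W$. Moreover,
\[
W(z,z)-W(\eta,\eta)\ge-\delta|z|^2-\frac{2K^2}\delta\bigl(|\eta-\xi|^2+\zeta^2\bigr).
\]
Combining this with \eqref{eq:wclose} and \eqref{eq:second}, we obtain
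\[
D^2u(x)(z,z)\ge X(\eta,\eta)-\Bigl(\Lambda+\frac{2K^2}\delta\Bigr)|\eta-\xi|^2
+\Bigl((1-\alpha)\Lambda-\frac{2K^2}\delta\Bigr)\zeta^2+2\delta|z|^2.
\]

Let $\Lambda_1=\Lambda+3K^2/\delta$ and $a=X/\Lambda_1$. The choice $z=0$ shows that $a<I$. Since $1-\alpha=\theta+\alpha$,
\[
(1-\alpha)\Lambda-\frac{2K^2}\delta-\theta\Lambda_1\ge\alpha\Lambda-\frac{5K^2}\delta.
\]
Here $\alpha\Lambda\ge\alpha^2L$. We now enlarge $L$ by the factor $\alpha^{-1}$, which does not affect the preceding steps. Then the right-hand side is at least $\delta^{1-k}$. Choosing $\eta=(I-a)^{-1}\xi$ gives
\[
D^2u(x)\ge\Lambda_1\diag\bigl(a(I-a)^{-1},\theta\bigr)+\diag\bigl(2\delta I,\delta^{1-k}\bigr).
\]
The first matrix belongs to $\clG_k$ by Lemma~\ref{lem:HJ}. The second is positive definite and has $\sigma_k\ge2^{k-1}$. Thus $\sigma_k(D^2u(x))>1$, a contradiction. This proves Proposition~\ref{prop:twopoint} with $L=6K^2\alpha^{-2}\delta^{-k}$.
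\qed

\section{Proof of the interior estimate}\label{sec:interior}

\subsection{Extend the weighted Hessian estimate}

For $T=0$, the next lemma is the estimate of Chou and Wang \cite[Theorem 1.5]{CW}. We adapt their argument and record the constant.

\begin{lemma}\label{lem:pogorelov}
Let $u$ be a smooth admissible solution of \eqref{eq:pde} near the closure of a bounded open set $\Omega$. Let $w\in C^2(\overline\Omega)$ and $T\ge0$ satisfy $D^2w+Te\otimes e\in\clG_k$ for all unit vectors $e$. Suppose that $\rho=w-u$ is positive in $\Omega$ and zero on $\partial\Omega$. If $|Du|+|Dw|\le G$, then
\[
\rho^4|D^2u|\le C(n)(\sup\rho)^3(G^2+T\sup\rho)\qquad\text{in }\Omega.
\]
\end{lemma}

\begin{proof}
Put $\tau=1/(4G^2)$. Maximize $\rho^4u_{ee}\exp(\tau|Du|^2/2)$ over points of $\Omega$ and unit vectors $e$. At the maximum we may assume that $e=e_1$ and $D^2u=\diag(\lambda_1,\ldots,\lambda_n)$ with $\lambda_1\ge\cdots\ge\lambda_n$. Since $|D^2u|\le n\lambda_1$ everywhere, it suffices to prove $\rho\lambda_1\le C(G^2+T\rho)$ at this point. We may assume that $\rho\lambda_1\ge68G^2$.

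Write $F_i=F^{ii}$ and $\beta_i=u_{11i}/\lambda_1$. Let $s_i=\partial^2\sigma_k/\partial\lambda_1\partial\lambda_i\ge0$, so that $F_i-F_1=(\lambda_1-\lambda_i)s_i$. The first derivative test gives
\begin{equation}\label{eq:critical}
4\rho_i/\rho+\beta_i+\tau\lambda_iu_i=0.
\end{equation}
Differentiating the equation twice and using concavity, we have $\sum F_iu_{11ii}\ge2\sum s_iu_{11i}^2$. The hypothesis on $w$, together with \eqref{eq:standard}, gives
\[
\sum F_i\rho_{ii}\ge-TF_1-k\ge-F_1(T+n\lambda_1).
\]
The second derivative test therefore yields
\begin{equation}\label{eq:Ei}
\sum_iE_i\le\frac{4F_1(T+n\lambda_1)}\rho,\qquad
E_i=(2\lambda_1s_i-F_i)\beta_i^2-\frac{4F_i\rho_i^2}{\rho^2}+\tau F_i\lambda_i^2.
\end{equation}

By \eqref{eq:critical}, $\beta_i^2\le32G^2/\rho^2+\tau\lambda_i^2/2$. Hence, for every $i$,
\begin{equation}\label{eq:crude}
E_i\ge F_i\Bigl(\frac{\lambda_i^2}{8G^2}-\frac{36G^2}{\rho^2}\Bigr).
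\end{equation}
In particular, $E_i\ge0$ if $\lambda_i<-\lambda_1/4$.

If $\lambda_i\ge-\lambda_1/4$ and $F_i\ge16F_1$, then $2\lambda_1s_i\ge\frac32F_i$. Equation \eqref{eq:critical} gives $4\rho_i^2/\rho^2\le\beta_i^2/2+\tau\lambda_i^2/8$, so again $E_i\ge0$.

The remaining indices satisfy $F_i<16F_1$ and include $i=1$. Applying \eqref{eq:crude} to them and dividing \eqref{eq:Ei} by $F_1$, we find
\[
\frac{\lambda_1^2}{8G^2}\le\frac{CG^2}{\rho^2}+\frac{4(T+n\lambda_1)}\rho.
\]
This implies the required bound.
\end{proof}

\subsection{Select the admissible branch}

Let $u$ and $w$ be as in Theorem~\ref{thm:interior}. The rescaling $f\mapsto R^{-2}f(R\,\cdot)$ reduces the proof to $R=1$. After subtracting a common linear function and two constants, we may assume that $u(0)=w(0)=0$ and $Dw(0)=0$. Constants now depend on $n,k,K$.

Put $\delta=b/16$. Mollifying $w$ gives a comparison function $w_1$ with $|w_1-w|\le\delta$ and $|D^3w_1|\le C/\delta$. Set
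\[
w_2=w_1+\frac b8|x|^2+\frac{5b}8,\qquad v=u-w_2.
\]
Then $D^2w_2\in\Ck$, $v>0$ on $\partial B_1$, and $v(0)\le-b/2$.

At an interior minimum of $v$, we have $D^2u\ge D^2w_2$, so $D^2u\in\Ck\subset\G_{k-1}$. The equation places this Hessian in $\G_k$. Since $\G_k$ is a component of $\{\sigma_k>0\}$, the solution is admissible in all of $B_1$. Comparison with a radial quadratic solution then gives $u\ge-C$.

\subsection{Apply the two estimates}

Proposition~\ref{prop:twopoint} applies to $u$ and $w_2$. With $r_0=(\delta/L)^{1/\alpha}=b^{(k+1)/\alpha}/C$, it gives
\begin{equation}\label{eq:separation}
\tilde v(y)\le\tilde v(x)+\frac{3b}{16}\qquad\text{if }|x-y|\le r_0.
\end{equation}
Let $\Omega=\{v<-b/4\}$. For $x\in\Omega$, the ball $B_{r_0}(x)$ lies in $\{v<0\}$, where $|u|\le C$. Thus $|Du|\le C/r_0$ on $\Omega$, by \eqref{eq:gradient}.

By Lemma~\ref{lem:algebra}(a), we can apply Lemma~\ref{lem:pogorelov} to $w_2-b/4$ with $T=Cb^{1-k}$. On $B_{r_0}$, inequality \eqref{eq:separation} gives $\rho=-v-b/4\ge b/16$. Hence
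\[
|D^2u|\le Cb^{-4}(r_0^{-2}+b^{1-k})\qquad\text{in }B_{r_0}.
\]
This proves Theorem~\ref{thm:interior} with $p=4+2(k+1)/\alpha$.
\qed

\section{Proof of the Liouville theorem}\label{sec:liouville}

We need the following quantitative substitute for the Evans--Krylov theorem.

\begin{proposition}\label{prop:third}
There is $p_1=p_1(n,k)$ such that every smooth admissible solution of \eqref{eq:pde} in $B_R$ with $|D^2u|\le M$, where $M\ge2$, satisfies
\[
R\,|D^3u(0)|\le\exp(M^{p_1}).
\]
\end{proposition}

\subsection{Estimate the solution where its Laplacian is almost maximal}

\begin{lemma}\label{lem:flat}
There is $p_0=p_0(n,k)$ such that the following holds for $M\ge2$ and $\eta=M^{-p_0}$. If $u$ is a smooth admissible solution of \eqref{eq:pde} on $\overline{B_1}$ with $|D^2u|\le M$ and $\Delta u\le\Delta u(0)+\eta$, then $|D^3u|\le1/\eta$ in $B_\eta$.
\end{lemma}

\begin{proof}
The letter $P$ denotes various powers of $M$. Their exponents depend only on $n$ and $k$, and not on $p_0$.

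Put $H=D^2u(0)$ and $F_0=F(H)$. By \eqref{eq:standard}, the eigenvalues of $F_0$ lie between $1/P$ and $P$. Let $S=(F_0/|F_0|)^{1/2}$, and introduce coordinates $x=Sy$. The ellipsoid $E=\{|y|<1\}$ satisfies $B_{1/P}\subset E\subset B_1$. Define
\[
\cL=|F_0|^{-1}F^{ij}(D^2u)\partial_{ij},\qquad
\cL_0=|F_0|^{-1}F_0^{ij}\partial_{ij}=\Delta_y.
\]
Let $v$ be $u$ minus its second order Taylor polynomial at the origin. We first show that $v$ is small.

For $f\in C^2(\overline E)$, the maximum principle gives $f(0)\le\max\{\sup_E(f-\cL f),\sup_{\partial E}f\}$. By the Hahn--Banach and Riesz theorems, there are nonnegative measures $\mu$ on $\overline E$ and $\mu'$ on $\partial E$, of total mass one, such that
\begin{equation}\label{eq:measure}
f(0)=\int(f-\cL f)\,d\mu+\int f\,d\mu'\qquad(f\in C^2(\overline E)).
\end{equation}
In particular, $\int f\,d\mu\le f(0)+\int\cL f\,d\mu$ whenever $f\ge0$.

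Differentiating the equation gives $\cL v_i=0$ and $|\cL v_{ij}|\le P|D^3u|^2$. Together with Lemma~\ref{lem:algebra}(b), this yields
\[
\cL\Delta u\ge|D^3u|^2/P,\qquad
\cL|D^2v|^2\le P|D^3u|^2,\qquad
\cL|Dv|^2\le P|D^2v|^2.
\]
Take successively $f=\Delta u(0)+\eta-\Delta u$, $f=|D^2v|^2$, and $f=|Dv|^2$. We obtain
\begin{equation}\label{eq:small}
\int\bigl(|D^3u|^2+|D^2v|^2+|Dv|^2\bigr)\,d\mu\le P\eta.
\end{equation}

To pass to Lebesgue measure, solve $\varphi-\cL_0\varphi=|Dv|^2$ in $E$ with $\varphi=0$ on $\partial E$. The right-hand side has Lipschitz norm at most $P$, so $|D^2\varphi|\le P$ by the Schauder estimate in the variable $y$. The coefficients of $\cL-\cL_0$ are bounded by $P|D^2v|$. Hence \eqref{eq:measure} and \eqref{eq:small} give
\[
\varphi(0)=\int\bigl(|Dv|^2+(\cL_0-\cL)\varphi\bigr)\,d\mu\le P\sqrt\eta.
\]
The Green function of $1-\Delta_y$ with pole at the origin is at least $c(n)>0$ on $\{|y|<3/4\}$. Thus $\int_{|y|<3/4}|Dv|^2\,dy\le P\sqrt\eta$. Since $Dv$ has Lipschitz constant at most $P$ and $v(0)=0$, it follows that
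\begin{equation}\label{eq:flat}
|v|\le P\eta^{1/(2n+4)}\qquad\text{for }|y|\le1/2.
\end{equation}

Let $\sigma_k^+$ equal $\sigma_k$ on $\G_k$ and zero elsewhere. For $Q>0$, the function $V(y)=Qv(Sy)$ solves $\Phi(D^2V)=0$, where
\[
\Phi(X)=Q|F_0|^{-1}\bigl(\sigma_k^+(H+Q^{-1}S^{-1}XS^{-1})-1\bigr).
\]
This operator is continuous and nondecreasing, with $\Phi(0)=0$ and $D\Phi(0)=I$. Fix $Q$ to be a large power of $M$, independent of $p_0$. For $|X|\le1$, the value of $\sigma_k$ at the displayed argument stays above $1/2$, so the argument stays in $\G_k$. We can also arrange that $|D^2\Phi|\le1/2$ for these $X$.

For such operators, Savin's theorem \cite[Theorem 1.1]{Sa} provides $c,\zeta>0$, depending only on $n$, such that $|V|\le c$ in $B_{1/2}$ implies $\|V\|_{C^{2,\zeta}(B_{1/4})}\le1$. By \eqref{eq:flat}, it applies when $p_0$ is large. The Schauder estimate for the differentiated equation then gives $|D^3V|\le C(n)$ in $B_{1/8}$. Thus $|D^3u|\le P$ in $B_{1/P}$, and the lemma follows after increasing $p_0$.
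\end{proof}

\subsection{Choose the scale}

We prove Proposition~\ref{prop:third}. Rescale to $R=1$, and put
\[
r_j=\tfrac12(\eta/4)^j,\qquad m_j=\max_{\overline{B_{r_j}}}\Delta u\in(0,nM].
\]
There is $j\le nM/\eta$ with $m_j-m_{j+1}\le\eta$. Choose $x_0\in\overline{B_{r_{j+1}}}$ with $\Delta u(x_0)=m_{j+1}$. Lemma~\ref{lem:flat}, rescaled to $B_{r_j/2}(x_0)$, bounds $|D^3u|$ by $2/(\eta r_j)$ on $B_{\eta r_j/2}(x_0)$. This ball contains the origin. Hence
\[
|D^3u(0)|\le(4/\eta)^{1+nM/\eta}\le\exp(M^{p_1})
\]
for a suitable $p_1$.
\qed

\subsection{Let the radius tend to infinity}

Set $\gamma=1/(2pp_1)$. Under \eqref{eq:growth}, condition \eqref{eq:gap} holds with $b=c(\log R)^{-\gamma}$, for some $c>0$ and a sequence $R\to\infty$. By Theorem~\ref{thm:interior}, $u$ is admissible, and $|D^2u|\le C(\log R)^{p\gamma}$ in $B_{2\sqrt R}$ for large $R$ in this sequence.

For fixed $x$, Proposition~\ref{prop:third} on $B_{\sqrt R}(x)$ gives
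\[
|D^3u(x)|\le R^{-1/2}\exp\bigl(C\sqrt{\log R}\bigr)\longrightarrow0.
\]
This proves Theorem~\ref{thm:main}.
\qed

\section{From homogeneous solutions to entire solutions}\label{sec:entire}

Assume that $n-k+1\ge3$. A \emph{profile of degree $d$} is a nonnegative function $U\in C^1(\R^n)\cap W^{2,1}_{\rm loc}(\R^n)$, positively homogeneous of degree $d$, with the following properties.
\begin{enumerate}
\item[(U1)] Away from the origin, $\Sigma=\{U=0\}$ is a nonempty smooth minimal submanifold of dimension $n-k+1$.
\item[(U2)] Outside $\Sigma$, the function $U$ is smooth, and $D^2U$ lies in $\partial\G_k$ and has rank at least $k$.
\item[(U3)] As $x\to\Sigma$ on the unit sphere, the eigenvalues $\lambda_1\ge\cdots\ge\lambda_n$ of $D^2U$ satisfy $\liminf\lambda_{k-1}>0$ and $\lambda_k,\ldots,\lambda_n\to0$.
\item[(U4)] $\kappa:=(k-1)(d-2)-2>0$.
\end{enumerate}

\begin{proposition}\label{prop:entire}
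If a profile of degree $d$ exists, then \eqref{eq:pde} has a nonpolynomial admissible solution $u\in C^\infty(\R^n)$ with $0\le u\le C(1+|x|)^d$.
\end{proposition}

\subsection{Construct a bounded perturbation}

Fix $0<\eps<\min\{\kappa,1\}$. For $0<\eta\le1$, put
\[
\psi=-(1+|x|^2)^{-\eps/2},\qquad g(h)=(1+h)^{-\eps/d}-1,\qquad\phi=g(U)+\eta\psi.
\]
Then $-2\le\phi\le\eta\psi<0$. We claim that $\eta$, $t_0\in(0,1]$, and $c>0$ can be chosen so that, outside $\Sigma$ and for $0<t\le t_0$,
\begin{equation}\label{eq:sub}
D^2(U+t\phi)\in\G_k,\qquad
\sigma_k\bigl(D^2(U+t\phi)\bigr)\ge
\begin{cases}ct^k,&|x|\le1/2,\\ ct,&|x|\ge1/2.\end{cases}
\end{equation}

We have $1/2\le1+tg'\le1$, $g''>0$, and
\[
\begin{aligned}
D^2(U+t\phi)&=(1+tg')D^2U+tg''DU\otimes DU+t\eta D^2\psi,\\
D^2\psi&=\eps(1+|x|^2)^{-1-\eps/2}\Bigl(I-(2+\eps)\frac{x\otimes x}{1+|x|^2}\Bigr).
\end{aligned}
\]
On $\overline{B_{1/2}}$, the function $\psi$ is uniformly convex, which gives \eqref{eq:sub} there.

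For $|x|\ge1/2$, divide the Hessian by $|x|^{d-2}$ and put $H=(1+tg')D^2U(x/|x|)$. By Lemma~\ref{lem:algebra}(d), $H\in\G_{k-1}$ and $F(H)>0$. We will find a matrix $X$, not exceeding the sum of the other two terms, such that
\begin{equation}\label{eq:segment}
\sigma_k(H+sX)\ge cst|x|^{-d-\eps}\qquad(0<s\le1).
\end{equation}
Then $H+sX\in\G_k$ for small $s$, and hence for all $s\le1$. Multiplication by $|x|^{k(d-2)}$ gives the lower bound $ct|x|^{\kappa-\eps}$, which proves \eqref{eq:sub}.

Near $\Sigma$, take $X=t\eta|x|^{2-d}D^2\psi$. Its trace on any subspace of dimension $n-k+1\ge3$ is at least $c|X|$. Let $\Pi$ be the product of the $k-1$ largest eigenvalues of $H$. In an eigenbasis of $H$, property (U3) gives $\Pi\ge c$ and
\[
\sigma_k(H+sX)=s\Pi\Bigl(\sum_{i\ge k}X_{ii}+o(1)|X|+O(|X|^2)\Bigr),
\]
where $o(1)\to0$ as $x/|x|\to\Sigma$. Since $|X|\le Ct$, this proves \eqref{eq:segment} for small $t$, in a conical neighborhood of $\Sigma$ that is independent of $\eta$.

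Outside this neighborhood, take $X=t|x|^{2-d}(g''DU\otimes DU+\eta D^2\psi)$. Here $H$ ranges over a compact set on which $F\ge cI$. Also $U\ge c|x|^d$, and Euler's identity gives $|DU|\ge c|x|^{d-1}$. Therefore
\[
F^{ij}(H)X_{ij}\ge(c-C\eta)t|x|^{-d-\eps},\qquad|X|\le Ct|x|^{-d-\eps}.
\]
Choosing first $\eta$ and then $t_0$ small proves \eqref{eq:segment}.

The sets $\{H\in\G_k:\sigma_k(H)\ge c\}$ are closed and convex, and $U+t\phi\in W^{2,1}_{\rm loc}$. Thus mollification turns \eqref{eq:sub} into classical inequalities, and we may use $U+t\phi$ as a subsolution in the comparison principle.

\subsection{Solve the equation on expanding balls}

Put $c_0=ct_0^k$. By \cite[Theorem 3]{CNS}, there are admissible $u_j\in C^\infty(\overline{B_j})$ with
\[
\sigma_k(D^2u_j)=c_0\quad\text{in }B_j,\qquad U\le u_j\le U+1/j\quad\text{on }\partial B_j.
\]
Comparison gives $u_j\ge U+t_0\phi\ge U-2$.

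A matrix in $\G_k$ has positive trace on every subspace of dimension $l=n-k+1$. Since $\Sigma$ is minimal, $u_j$ is subharmonic on $\Sigma\setminus\{0\}$. The function $|x|^{2-l}$ is harmonic on this cone. Apply the maximum principle to $u_j-\delta|x|^{2-l}$ and let $\delta\downarrow0$. This gives $u_j\le1/j$ on $\Sigma\cap B_j$.

Outside $\Sigma$, the function $u_j-U$ has no local maximum, because $D^2U\notin\G_k$. Hence $u_j\le U+1/j$ in $B_j$. By \eqref{eq:gradient}, a subsequence converges locally uniformly to a function $u$ with
\begin{equation}\label{eq:trap}
U+t_0\phi\le u\le U.
\end{equation}

The upper inequality is strict. Suppose that equality holds at $x_0$, where $x_0\notin\Sigma$ or $x_0=0$. At $x_0$, the function $U$ has a second order expansion with Hessian $H\in\partial\G_k$; at the origin $H=0$, since $d>2$. For any $\delta>0$, a quadratic with Hessian $H+\delta I$ touches $u$ strictly from above at $x_0$. For large $j$, a vertical translate touches $u_j$ from above nearby. Thus $c_0\le\sigma_k(H+\delta I)$, which is false for small $\delta$.

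Finally, $u$ is subharmonic and nonpositive on $\Sigma\setminus\{0\}$, and negative near the origin. The strong maximum principle makes it negative on every component.

\subsection{Prove that the limit is smooth}

Choose $K$ with $K\eta\psi\le-2$ on $B_1$. For large $\lambda$, consider
\[
U(x)+K\phi(x/\lambda)=\lambda^d(U+t\phi)(x/\lambda),\qquad t=K\lambda^{-d}.
\]
For $|x|>\lambda/2$, inequality \eqref{eq:sub} bounds $\sigma_k$ of its Hessian below by $cK\lambda^\kappa\ge c_0$. On $\overline{B_\lambda}$, this function is at most $U-2$. Comparison on $B_j\setminus\overline{B_\lambda}$ gives
\begin{equation}\label{eq:tail}
u\ge w_\lambda+K\eta\psi(\cdot/\lambda),\qquad w_\lambda=U+Kg(\lambda^{-d}U).
\end{equation}
For large $\lambda$, $w_\lambda$ is a convex increasing function of $U$, so $D^2w_\lambda\in\clG_k$ almost everywhere. Also $w_\lambda\to U$ pointwise.

Fix $x_0$. Since $u(x_0)<U(x_0)$, we can choose $\lambda$ and $\delta>0$ with $w_\lambda(x_0)>u(x_0)+4\delta$. By \eqref{eq:tail}, $u>w_\lambda-\delta$ on some sphere $\partial B_R$ with $R>|x_0|$.

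Let $w$ be a sufficiently close mollification of $w_\lambda-2\delta$. For large $j$, we have $w<u_j$ on $\partial B_R$, and $w>u_j+\delta$ on a fixed ball around $x_0$. After multiplying both functions by $c_0^{-1/k}$, apply Lemma~\ref{lem:pogorelov} with $T=0$ on $\{u_j<w\}\cap B_R$. It bounds $D^2u_j$ uniformly near $x_0$. Proposition~\ref{prop:third} and Schauder estimates show that $u$ is a smooth admissible solution of $\sigma_k(D^2u)=c_0$.

On a ray in $\Sigma$, the function $u$ is negative and tends to zero, by \eqref{eq:trap}. Hence it is not a polynomial. The function $c_0^{-1/k}(u+2)$ proves Proposition~\ref{prop:entire}.
\qed

\section{Two families of homogeneous solutions}\label{sec:cones}

An admissible solution remains one when it is regarded as a function of additional variables. By Proposition~\ref{prop:entire}, each part of Theorem~\ref{thm:example} therefore needs a profile in only one dimension.

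\subsection{A profile vanishing on two orthogonal subspaces}

Let $N=k-1\ge6$ and $n=2N$. We find a profile of degree $d\in(d_0,d_1)$, where
\[
d_0=2+\frac2{N-3},\qquad d_1=2+\frac{10}{N-3}<6.
\]
Property (U4) holds throughout $[d_0,d_1]$.

\smallskip\noindent\textit{The equation.}
Let $r$ and $s$ be the norms of the two components of a point of $\R^N\times\R^N$. Put $\tau=\log(s/r)$ and $z=e^{2\tau}$. We look for
\[
U=r^d\exp\int_0^\tau\beta,\qquad0<\beta(\tau)<d.
\]
In this subsection, write $\alpha=d-\beta$, $\ell=\log(\beta/\alpha)$, and $\xi^2=\alpha z/\beta$ with $\xi>0$. Primes denote derivatives in $\tau$, so $\beta'=\alpha\beta\ell'/d$.

The matrix $s^2U^{-1}D^2U$ has the eigenvalues $a=\alpha z$ and $\beta$, each $N-1$ times. The remaining block $J$, in the variables $(r,s)$, satisfies
\begin{equation}\label{eq:J}
\tr J=z(\alpha^2-\alpha)+\beta^2-\beta+(1+z)\beta',\qquad\det J=a\beta(d-1)(\ell'-1).
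\end{equation}
Define $e_j$ by $\sum e_jt^j=((1+at)(1+\beta t))^{N-1}$. The equation $\sigma_k(D^2U)=0$ is
\[
e_{N+1}+e_N\tr J+e_{N-1}\det J=0.
\]
The quotient $\varrho=e_N/(ae_{N-1})$ is a positive rational function of $\xi^2$, equal to $N-1$ at $\xi=0$. Differentiating the generating function and comparing coefficients gives
\begin{equation}\label{eq:recurrence}
\frac{(N+1)e_{N+1}}{a\beta e_{N-1}}=N-1-(1+\xi^2)\varrho.
\end{equation}
Put $q=1+\frac{d-1}{N-1}$ and $q_*=1+\frac1{N+1}$, so that $q_*<q<2$. The equation becomes
\begin{equation}\label{eq:ode}
\Bigl(d-1+\frac{\varrho(\alpha+\xi^2\beta)}d\Bigr)\ell'
=(N-1)(q-q_*)-\varrho\bigl(\beta-q_*+\xi^2(\alpha-q_*)\bigr).
\end{equation}

Together with $z'=2z$, this is a smooth planar system with a saddle at $(z,\beta)=(0,q)$. Its unstable manifold gives a solution $\beta$ that is smooth in $z$ at $z=0$ and depends continuously on $d$. By \eqref{eq:recurrence}, $(1+\xi^2)\varrho\le N-1$. Hence $\ell'$ is bounded, and the solution exists for all $\tau$. We will choose $d$ so that $\beta=d/2$ at $z=1$.

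\smallskip\noindent\textit{The endpoint $d=d_0$.}
Here $q=d/2$. On the line $\beta=q$, the right-hand side of \eqref{eq:ode} is $q-q_*$ times the quantity \eqref{eq:recurrence}. It is positive for $z>0$ and has positive derivative at $z=0$. Thus the solution leaves the saddle above this line and cannot return to it. We get $\beta>d/2$ at $z=1$.

\smallskip\noindent\textit{The endpoint $d=d_1$.}
Newton's inequality $e_{N+1}e_{N-1}\le\frac{N(N-2)}{N^2-1}e_N^2$ and \eqref{eq:recurrence} show that $h=\xi\varrho/(N-1)$ satisfies $1\le(\xi+\xi^{-1})h+N(N-2)h^2$. Consequently,
\begin{equation}\label{eq:rho}
\xi\varrho\ge\frac{N-1}{N+y},\qquad y=\xi+\xi^{-1}-2\ge0.
\end{equation}
Let $\bar q=d-q$ and $\delta=\bar q-q=8/(N-1)$. Consider the curve
\[
\beta=\frac{q+\bar q\xi}{1+\xi},\qquad z=\frac{\xi^2\beta}\alpha,\qquad0<\xi\le1.
\]
It is a graph over $0<z\le1$ that ends at $(1,d/2)$. For small $z$ it lies above the solution, which satisfies $\beta=q+O(z)$. Since $\tau=\log\xi+\ell/2$, its slope is
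\begin{equation}\label{eq:slope}
\frac{\mathrm d\ell}{\mathrm d\tau}=\frac{d\delta}{d^2+d\delta/2+q\bar qy}.
\end{equation}
On the curve, $\beta+\xi^2\alpha=q(1+\xi^2)+\delta\xi$ and $\alpha+\xi^2\beta=\xi(d+\bar qy)$. By \eqref{eq:rho}, the right-hand side of \eqref{eq:ode} is at most $\bigl(d+\frac{2(N-2)}{N+1}\bigr)/(N+y)$ there. A solution meeting the curve therefore has
\begin{equation}\label{eq:field}
\ell'<\frac{d+2}{dN-1+y\bigl(d-1+(N-1)\bar q/d\bigr)}.
\end{equation}
This is less than \eqref{eq:slope}. Indeed, after clearing denominators and comparing coefficients of $y$, it suffices to check that
\[
(d+2)(d+\delta/2)<8d+\delta(d-1),\qquad(d+2)q\bar q<8\bar q+\delta d(d-1).
\]
The first inequality is $\delta(4-d)/2<d(6-d)$, which holds because $0<\delta<d<6$. The second follows from $d+2<8$, $8q=8+\delta(d-1)$, and $\bar q<d$. Thus the solution stays below the curve, and $\beta<d/2$ at $z=1$.

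\smallskip\noindent\textit{The profile.}
By continuity, some $d\in(d_0,d_1)$ gives $\beta=d/2$ at $z=1$. Interchanging $r$ and $s$ replaces $\beta(\tau)$ by $d-\beta(-\tau)$ and preserves the equation. By uniqueness, $U$ is symmetric in $r$ and $s$.

Near $\{s=0\}$, the function $U$ is $r^{d-q}s^q$ times a smooth positive function of $z$. Since $q>1$, we have $U\in C^1\cap W^{2,1}_{\rm loc}$, and $\Sigma=\{rs=0\}$ satisfies (U1).

Outside $\Sigma$, the Hessian is positive definite on the hyperplane spanned by the position vector and the $2N-2$ rotational directions. Lemma~\ref{lem:algebra}(c) gives (U2).

As $s\to0$ on the unit sphere, \eqref{eq:J} gives $\tr J\to q(q-1)$ and $\det J=O(s^2)$. Thus $N$ eigenvalues of $D^2U$ are comparable to $s^{q-2}$, and the others are $O(s^q)$. This proves (U3) and Theorem~\ref{thm:example}(i).
\qed

\subsection{A profile vanishing on an intersection of quadrics}

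Let $k\ge2$ and $m=k-1$, and let $n$ be a large multiple of $2^m$. Choose traceless symmetric matrices $P_1,\ldots,P_m$ with $P_iP_j+P_jP_i=2\delta_{ij}I$. These are the Clifford systems of Ferus, Karcher, and M\"unzner \cite{FKM}; they can be built from tensor products of $2\times2$ matrices. Put
\[
t(x)=|x|^{-2}\Bigl(\sum_i\langle P_ix,x\rangle^2\Bigr)^{1/2}\in[0,1],\qquad
\Sigma=\{x:\langle P_ix,x\rangle=0\text{ for all }i\}.
\]
The vectors $P_ix$ are orthogonal and have length $|x|$. On $\Sigma$, all the numbers $\langle P_iP_jx,P_jx\rangle$ vanish, so each $P_i$ has zero trace on $T_x\Sigma$. Hence $\Sigma$ satisfies (U1). For $k=2$, it is the Simons cone.

\smallskip\noindent\textit{The equation.}
We look for $U=|x|^df(t)$, and write $\omega=tf'/f$ and $c=d-2\omega$. Fix a unit vector $x$ with $0<t<1$. After an orthogonal recombination of the $P_i$, we may assume that $\langle P_1x,x\rangle=t$. Up to terms supported on $V_1=\operatorname{span}\{x,P_1x\}$,
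\[
U^{-1}D^2U=cI+\frac{2\omega}tP_1+\frac{4\omega}{t^2}\sum_{i\ge2}P_ix\otimes P_ix.
\]
The planes $V_1,P_2V_1,\ldots,P_mV_1$ are mutually orthogonal and invariant under $P_1$. With $\nu=n/2-m$, the matrix $U^{-1}D^2U$ therefore splits into the following $2\times2$ blocks.
\begin{itemize}
\item There are $\nu$ blocks with eigenvalues $c\pm2\omega/t$.
\item There are $m-1$ blocks with trace $2c+4\omega/t^2$ and determinant $c^2+4\omega(d-\omega)/t^2$.
\item On $V_1$, we have $t=\cos2\vartheta$ in polar coordinates. In an orthonormal basis $(x,e)$, the block has entries
\[
d(d-1),\qquad\pm\frac{2(d-1)\omega\sqrt{1-t^2}}t,\qquad
d-4\omega+\frac{4(1-t^2)}{t^2}(t\omega'+\omega^2-\omega).
\]
\end{itemize}
Put $M=t^2(4\omega U)^{-1}D^2U$ and $\chi=\omega-1+(1-t^2)t\omega'/\omega$. Then
\[
\det(I+zM)=\bigl((1+z)^{m-1}(1+\chi z)+O(t^2)\bigr)
\Bigl(1+\frac{t^2z}4\Bigl(\frac{2c}\omega-z+\frac{c^2t^2z}{4\omega^2}\Bigr)\Bigr)^\nu.
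\]
Here $O(t^2)$ denotes $t^2$ times a polynomial in $z,t^2,\omega^{\pm1},\chi$ that is affine in $\chi$ and independent of $\nu$. The coefficient of $z^k$ has the form
\begin{equation}\label{eq:PG}
4t^{-2}\sigma_k(M)=\mathcal G(t,\omega)+\mathcal P(t,\omega)\,(1-t^2)\frac{t\omega'}\omega,
\end{equation}
where $\mathcal P=4t^{-2}\sigma_{k-1}(M|_{e^\perp})$. Both $\mathcal G$ and $\mathcal P$ are polynomials in $t^2$ and $\omega^{\pm1}$.

Let $h_j(\omega,d)$ be the coefficient of $z^{k-j}$ in $(1+z)^{m-1}(1+(\omega-1)z)(2c/\omega-z)^j$, and put $h_0=2d/\omega-k-2$. Then $h_1=(\omega-1)h_0-1$. For $\omega\in[1,3]$,
\begin{equation}\label{eq:expansion}
\mathcal G=O(1)+\sum_{j=1}^k\binom\nu j\Bigl(\frac{t^2}4\Bigr)^{j-1}\bigl(h_j+O(t^2)\bigr),\qquad
\mathcal P(0,\omega)=\nu h_0+O(1).
\end{equation}
The errors are independent of $\nu$, and the term $j=k$ has no error.

\smallskip\noindent\textit{The parameters.}
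At $(\omega,d)=(2,k+3)$, we have
\[
h_j=\sum_i(-1)^i\binom jim^{j-i}\binom m{k-j-i}.
\]
The ratio of the absolute values of consecutive nonzero terms is $\frac{(j-i)(k-j-i)}{(i+1)m(j+i)}$. For $j\ge2$ it is less than one, so $h_j>0$. Moreover,
\[
\omega h_1(\omega,k+3)=(2-\omega)\bigl((k+2)\omega-k-3\bigr).
\]
Fix $q\in(1,2)$ close to $2$, and then $d\in(k+2,k+3)$ close to $k+3$, so that $h_j(q,d)>0$ for $1\le j\le k$. Property (U4) holds. Also $h_1<0$ on $[2,3]$, $h_0>0$ on $[q,2]$, and $h_0<0$ at $\omega=3$.

For large $\nu$, formula \eqref{eq:expansion} gives
\begin{equation}\label{eq:lowerbarrier}
\mathcal G(t,q)>0\qquad(0<t\le1).
\end{equation}
Indeed, below a fixed value of $t$, every term of the sum is positive and the first absorbs the $O(1)$ error. Above that value, the term $j=k$ dominates.

Fix $\nu\ge k$ large. By \eqref{eq:expansion}, there is $t_1>0$ such that, for $0\le t\le t_1$,
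\begin{equation}\label{eq:signs}
\mathcal P(t,3)<0,\qquad\mathcal G<0\ \text{ on }[2,3],\qquad
\mathcal P>0\ \text{ and }\ \omega-1-\mathcal G/\mathcal P>0\ \text{ on }[q,2].
\end{equation}

\smallskip\noindent\textit{The solution.}
At $t=1$, the eigenvalues of $U^{-1}D^2U$ are $d(d-1)$, $d$, and $d-4\omega$, the last with multiplicity $\nu+1$. For $\omega=q$ and large $\nu$, this matrix lies in $\G_k$, since $c>0$. It reaches $\partial\G_k$ at some $\omega_1>q$.

At $(1,\omega_1)$ we have $\mathcal G=0$, and Lemma~\ref{lem:algebra}(d) gives $\mathcal P>0$ and $\partial_\omega\mathcal G<0$. With $\log(1-t)$ as time, this point is a saddle for the equation $\sigma_k(M)=0$. Its unstable manifold gives a solution $\omega(t)$ that is smooth up to $t=1$.

Continue this solution for decreasing $t$ as long as $M'=M|_{e^\perp}\in\G_{k-1}$. Then $\mathcal P>0$, and $M\in\partial\G_k$ by Lemma~\ref{lem:algebra}(c). By \eqref{eq:lowerbarrier}, $\omega$ stays above $q$. It is also bounded above: the trace of $M'$ on the orthogonal complement of $P_2x,\ldots,P_mx$ is positive, which means that $2\nu c+(m-1)d+d(d-1)>0$.

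The matrix $M'$ is a positive multiple of $\omega^{-1}D_0+D_1(t)$, where $D_0$ is positive definite and $D_1$ is smooth on $(0,1)$. Thus $M'\in\G_{k-1}$ is equivalent to $1/\omega>\mu(t)$, for a locally Lipschitz function $\mu$.

Suppose that the solution stops at $t_*>0$. Since $\tr M\ge0$, the derivative $\omega'$ is bounded below near $t_*$. Hence $\omega$ has a limit $\omega_*$, and necessarily $1/\omega_*=\mu(t_*)$. At this point $M'\in\partial\G_{k-1}$, so $\mathcal P=0$ and
\[
\tfrac14t_*^2\mathcal G=\sigma_k(M')-M(x,e)^2\sigma_{k-2}(M'|_{x^\perp}).
\]
The matrix $M'$ has rank at least $\nu$. Lemma~\ref{lem:algebra}(d) and Newton's inequality give $\sigma_{k-2}(M'|_{x^\perp})>0$ and $\sigma_k(M')\le0$. Thus $\mathcal G<0$, and $\omega'\to+\infty$ as $t\downarrow t_*$. This contradicts $1/\omega>\mu$, because $\mu$ is Lipschitz near $t_*$. The solution therefore exists on $(0,1]$, and (U2) holds.

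\smallskip\noindent\textit{The profile.}
For $t\le t_1$, the first inequality in \eqref{eq:signs} gives $\mu(t)\ge1/3$, so $\omega<3$. The second gives a positive lower bound for $t\omega'$ wherever $\omega\ge2$. Hence $q<\omega<2$ for all small $t$, and $C^{-1}t^2\le f\le Ct^q$. By the remaining inequalities, $\chi=\omega-1-\mathcal G/\mathcal P$ stays between two positive constants.

Thus $k-1$ eigenvalues of $M$ are comparable to one, and the others are $O(t)$. On the unit sphere, the corresponding eigenvalues of $D^2U$ lie between $C^{-1}$ and $Ct^{q-2}$, and the others are $O(t^{q-1})$. Also $|DU|\le Ct^{q-1}$. This gives $U\in C^1\cap W^{2,1}_{\rm loc}$ and (U3), and proves Theorem~\ref{thm:example}(ii).
\qed

\appendix
\section{Two algebraic lemmas}\label{sec:algebra}

We use the following standard facts; see \cite{CNS,XW}. The cone $\G_k$ is a convex component of $\{\sigma_k>0\}$, and $\sigma_k^{1/k}$ is concave and increasing on it. For $H\in\G_k$, the matrix $F(H)$ is positive definite, and $t\mapsto\sigma_k(H+tX)$ has only real roots. If $\lambda_1$ is the largest eigenvalue of $H$, the corresponding eigenvalue $F_1$ of $F(H)$ is the smallest, and
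\begin{equation}\label{eq:standard}
\lambda_1F_1\ge\frac kn\sigma_k(H),\qquad F^{ij}(H)A_{ij}\ge0\quad(A\in\clG_k).
\end{equation}
For $k\ge2$, we also have $|H|\le\tr H$. For a unit vector $e$,
\begin{equation}\label{eq:rankone}
\sigma_j(H+te\otimes e)=\sigma_j(H)+t\sigma_{j-1}(H|_{e^\perp}).
\end{equation}
This gives $\G_k\subset\Ck$. The inclusion $\Ck\subset\G_{k-1}$ follows from $\sum_i\sigma_j(H|_{e_i^\perp})=(n-j)\sigma_j(H)$.

\begin{lemma}[{Hu and Jiao \cite[Lemma A.2]{HJ}}]\label{lem:HJ}
Let $2\le k\le n$ and $\theta=\frac2k\bigl(1-\frac1{2(n-k+1)}\bigr)$. If a symmetric $(n-1)\times(n-1)$ matrix $a$ satisfies $a\in\G_{k-1}$ and $a<I$, then $\diag(a(I-a)^{-1},\theta)\in\clG_k$.
\end{lemma}

\begin{lemma}\label{lem:algebra}
Let $e$ be a unit vector.
\begin{enumerate}
\item[(a)] If $A\in\clC$, $|A|\le K$, and $0<\eps\le1$, then $A+\eps I+Te\otimes e\in\G_k$ for $T=C(n,k,K)\eps^{1-k}$.
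\item[(b)] If $H\in\G_k$, $\sigma_k(H)=1$, and $F^{ij}(H)X_{ij}=0$, then $-D^2\sigma_k(H)(X,X)\ge|X|^2/(\tr H)^2$.
\item[(c)] If $\sigma_k(H)=0$ and $H|_{e^\perp}\in\G_{k-1}$, then $H\in\partial\G_k$.
\item[(d)] If $H\in\partial\G_k$ has rank at least $k$, then $F(H)>0$ and $H\in\Ck\subset\G_{k-1}$. The first assertion also holds for $k=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $A'=A|_{e^\perp}+\frac\eps2I$ and $T'=T-K-2K^2/\eps$. The given matrix is at least $\diag(A',T')$. For $1\le j\le k$, the latter has $\sigma_j\ge T'(\eps/2)^{j-1}-C>0$.

(b) Write $\sigma_k(H+tX)=\prod_{j=1}^k(1+t\mu_j)$ with real $\mu_j$. Since $\sum\mu_j=0$, we have $-D^2\sigma_k(H)(X,X)=|\mu|^2$. If $t>0$ and $t|\mu|<1$, then $H\pm tX\in\G_k$. Hence
\[
2t|X|\le|H+tX|+|H-tX|\le2\tr H.
\]
It follows that $|X|\le|\mu|\tr H$.

(c) By \eqref{eq:rankone}, $H+te\otimes e$ lies in $\G_k$ for large $t$ and has $\sigma_k>0$ for all $t>0$. Hence it lies in $\G_k$ for all $t>0$.

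(d) The matrix $F(H)$ is positive semidefinite. Suppose that $F^{ii}=0$ in an eigenbasis. By \eqref{eq:rankone}, the coefficients of $z^{k-1}$ and $z^k$ in $\prod_{j\ne i}(1+\lambda_jz)$ both vanish. This polynomial has only real roots, so Rolle's theorem forces its degree to be at most $k-2$. That contradicts the rank assumption.

Thus $\sigma_{k-1}(H|_{e^\perp})=F(H)(e,e)>0$ for every $e$. Since $H|_{e^\perp}\in\clG_{k-1}$, it follows that $H\in\Ck$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{BCGJ} J. Bao, J. Chen, B. Guan, and M. Ji, Liouville property and regularity of a Hessian quotient equation, \emph{Amer. J. Math.} 125 (2003), 301--316.
\bibitem{BDG} E. Bombieri, E. De Giorgi, and E. Giusti, Minimal cones and the Bernstein problem, \emph{Invent. Math.} 7 (1969), 243--268.
\bibitem{CNS} L. Caffarelli, L. Nirenberg, and J. Spruck, The Dirichlet problem for nonlinear second order elliptic equations, III, \emph{Acta Math.} 155 (1985), 261--301.
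\bibitem{CY} L. Caffarelli and Y. Yuan, A priori estimates for solutions of fully nonlinear equations with convex level set, \emph{Indiana Univ. Math. J.} 49 (2000), 681--695.
\bibitem{CW} K.-S. Chou and X.-J. Wang, A variational theory of the Hessian equation, \emph{Comm. Pure Appl. Math.} 54 (2001), 1029--1064.
\bibitem{CD} J. Chu and S. Dinew, Liouville theorem for a class of Hessian equations, arXiv:2306.13825.
\bibitem{FKM} D. Ferus, H. Karcher, and H.-F. M\"unzner, Cliffordalgebren und neue isoparametrische Hyperfl\"achen, \emph{Math. Z.} 177 (1981), 479--502.
\bibitem{Gu} B. Guan, Second-order estimates and regularity for fully nonlinear elliptic equations on Riemannian manifolds, \emph{Duke Math. J.} 163 (2014), 1491--1524.
\bibitem{HJ} J. Hu and H. Jiao, A Liouville theorem for the real $k$-Hessian equation with a one-sided growth condition, arXiv:2610.35565.
\bibitem{IL} H. Ishii and P.-L. Lions, Viscosity solutions of fully nonlinear second-order elliptic partial differential equations, \emph{J. Differential Equations} 83 (1990), 26--78.
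\bibitem{LRW} M. Li, C. Ren, and Z. Wang, An interior estimate for convex solutions and a rigidity theorem, \emph{J. Funct. Anal.} 270 (2016), 2691--2714.
\bibitem{LW} Z. Li and K. Wu, Interior Hessian estimates for the quadratic Hessian equation, arXiv:2608.23233.
\bibitem{QYZZ} G. Qiu, J. Yan, X. Zhou, and R. Zhu, Rigidity for semiconvex entire solutions of Hessian quotient equations, arXiv:2611.31992.
\bibitem{Sa} O. Savin, Small perturbation solutions for elliptic equations, \emph{Comm. Partial Differential Equations} 32 (2007), 557--578.
\bibitem{SY} R. Shankar and Y. Yuan, Rigidity for general semiconvex entire solutions to the sigma-2 equation, \emph{Duke Math. J.} 171 (2022), 3201--3214.
\bibitem{Sz} G. Sz\'ekelyhidi, Fully non-linear elliptic equations on compact Hermitian manifolds, \emph{J. Differential Geom.} 109 (2018), 337--378.
\bibitem{Tr} N. S. Trudinger, Weak solutions of Hessian equations, \emph{Comm. Partial Differential Equations} 22 (1997), 1251--1261.
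\bibitem{BW} B. Wang, A Liouville type rigidity result for entire solutions of the $k$-Hessian equation, arXiv:2608.29392.
\bibitem{XW} X.-J. Wang, The $k$-Hessian equation, in \emph{Geometric Analysis and PDEs}, Lecture Notes in Math. 1977, Springer, 2009, 177--252.
\bibitem{Wa} M. Warren, Nonpolynomial entire solutions to $\sigma_k$ equations, \emph{Comm. Partial Differential Equations} 41 (2016), 848--853.
\bibitem{ZZ} X. Zhou and R. Zhu, Rigidity for convex entire solutions to the $k$-Hessian equation, arXiv:2609.20445.
\end{thebibliography}
\end{document}
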